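# (Transfinite) Hennessy-Milner Theorems and Optimal Formula Sizes for Real-Valued Coalgebraic Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behavioural distances on coalgebras can be described by a fixpoint iteration and by a real-valued modal logic. König and Mika-Michalski proved that the two descriptions agree if there are finitely many non-expansive modalities and the iteration stops after $\omega$ steps. They asked what happens beyond $\omega$.

We extend their theorem to every ordinal and to arbitrary modalities, with optimal bounds on the size of formulas. First, for $k$ non-expansive modalities, $n\ge2$ steps and precision $\varepsilon$, the optimal size is a tower of $2n-3$ exponentials topped by $\Theta(k/\varepsilon)$. Second, we find the exact cardinal for every transfinite stage. For $\omega+\eta+1$ steps it equals $\beth_{2\eta+1}$ under the generalized continuum hypothesis, and for $\eta=0$ this equality is independent of ZFC. It follows that an uncountable cardinal $\kappa$ can take the place of $\omega$ in their theorem if and only if $\kappa=\beth_\kappa$.

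## 1 Introduction

A behavioural distance can be approached from two sides. One can start from the zero distance and refine it, one transition at a time, until a fixpoint is reached. One can also evaluate real-valued modal formulas and measure how far their values differ. A quantitative Hennessy-Milner theorem says that the results are the same, so that every strict lower bound on a distance has a formula as its witness.

Such theorems were first obtained for probabilistic systems [4, 5]. König and Mika-Michalski [12] proved one for coalgebras of an arbitrary set functor, using the Kantorovich lifting [1] and a total boundedness argument from fuzzy modal logic [20]. They assume that the modalities are finite in number and non-expansive, and that the fixpoint is reached in $\omega$ steps. The last assumption fails for ordinary transition systems with infinite branching. They ask whether it can be removed by admitting infima of restricted cardinality $\kappa$.

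The theorem has since been generalized in several ways. Komorida et al. [11] place it in a fibrational framework and weaken non-expansiveness to a continuity condition. Wild and Schröder [19] treat lax extensions whose branching can be approximated by finite branching. Forster et al. [6] treat functors on metric spaces by means of density conditions, and Guthmann et al. [8] compare systems of different types. Closest to the question above is the work of Beohar et al. [3], who obtain expressiveness for directed distances from a logic with infinitary meets. In the two-valued case, infinite conjunctions go with unbounded branching [2], and their cardinality can be bounded in terms of the branching degree [15, 16]. For finite systems there are algorithms that construct distinguishing formulas, see for instance [7].

A notable feature of [12] is that it places no bound on the branching or on the number of states. We keep this feature, and determine how large formulas must be when only the number of iteration steps is known. We are not aware of earlier sharp bounds of this kind. For $k$ non-expansive modalities the answer is as follows.

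| Fixpoint reached at stage | Optimal size of formulas |
|---|---|
| $n$, where $2\le n<\omega$ (up to error $\varepsilon$) | $\exp_{2n-3}(\Theta(k/\varepsilon))$ |
| $\omega$ | all finite sizes (sufficiency is due to [12]) |
| $\omega+\eta+1$ | $\pi(\beth_{2\eta})$ |
| $\omega+\eta$, where $\eta$ is a limit ordinal | all sizes below $\beth_\eta$ |

Here $\exp_0(a)=a$ and $\exp_{m+1}(a)=2^{\exp_m(a)}$. The ordinal product $2\eta$ doubles the finite part of $\eta$. The cardinal $\pi(\mu)$ is the formula size needed to write all monotone Boolean functions of $\mu$ variables without negation. Under the generalized continuum hypothesis (GCH) it equals $2^\mu$. Adapting a theorem of Steprāns [17], we show that ZFC does not prove this equality, so $\pi$ cannot be replaced by exponentiation in the table.

In the transfinite case we also drop both assumptions on the modalities, and again obtain exact bounds. As a consequence, infima of fewer than $\kappa$ formulas suffice for $\kappa$ steps precisely when $\kappa=\omega$ or $\kappa=\beth_\kappa$. This condition on $\kappa$ is familiar from the comparison of formula length and quantifier rank in classical infinitary logic [18].

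Section 2 deals with finite stages and Section 3 with transfinite ones. Each section first sets up its foundations, then proves a Hennessy-Milner theorem with a size bound, and finally shows that the bound is optimal. Section 4 discusses what remains open. All proofs are collected in Appendix A.

## 2 Logics and Bounds for the Finite Case

### 2.1 Foundations for the Finite Case

Distances and truth values lie in $[0,1]$, with $\sup\emptyset=0$ and $\inf\emptyset=1$. We write $a\ominus b=\max\{a-b,0\}$. A *predicate* on a set $X$ is a map $X\to[0,1]$. For a pseudometric $d$ on $X$, let $\mathrm{Ne}(d)$ be the set of predicates $f$ with $|f(x)-f(y)|\le d(x,y)$ for all $x,y$. A set $G$ of predicates *induces* the pseudometric
$$d[G](x,y)=\sup_{g\in G}|g(x)-g(y)|.$$

Let $F\colon\mathbf{Set}\to\mathbf{Set}$ be a functor.

**Definition 1 (Evaluation maps).** An *evaluation map* is a function $\gamma\colon F[0,1]\to[0,1]$. It lifts a predicate $f$ on $X$ to the predicate $\tilde F_\gamma f=\gamma\circ Ff$ on $FX$. We call $\gamma$ *non-expansive* if, for all $c\ge0$,
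$$f\le g+c\quad\text{implies}\quad\tilde F_\gamma f\le\tilde F_\gamma g+c.$$
A set $\Gamma$ of evaluation maps is *standard* if it is finite and all its members are non-expansive.

The standard sets are those considered in [12].

**Definition 2 (Behavioural distance).** Let $\Gamma$ be any set of evaluation maps and let $\alpha\colon X\to FX$ be a coalgebra. We define pseudometrics $d_\xi$ for all ordinals $\xi$ by $d_0=0$,
$$d_{\xi+1}=d\big[\{\tilde F_\gamma f\circ\alpha\mid\gamma\in\Gamma,\ f\in\mathrm{Ne}(d_\xi)\}\big],$$
and by taking suprema at limit ordinals. This chain is ascending and eventually constant. Its final value, the least fixpoint, is the *behavioural distance* $d_\alpha$. We say that $\alpha$ *closes at* $\xi$ if $d_\xi=d_\alpha$.

**Example 3.** We use two functors with standard evaluation maps.

- *Metric transition systems* are coalgebras for $[0,1]\times\mathcal P$, with $\gamma_1(r,R)=r$ and $\gamma_2(r,R)=\sup R$. If $\alpha(x)=(r_x,S_x)$, then $d_{\xi+1}(x,y)=\max\{|r_x-r_y|,\,d_\xi^H(S_x,S_y)\}$, where $d^H$ denotes Hausdorff distance [1, 12].
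- Let $\mathcal NX$ consist of all maps $t\colon[0,1]^X\to[0,1]$ such that $f\le g+c$ implies $t(f)\le t(g)+c$ for all $c\ge0$. Put $\mathcal Nh(t)(f)=t(f\circ h)$. This is a real-valued version of the monotone neighbourhood functor. The evaluation map $\gamma_{\mathcal N}(t)=t(\mathrm{id})$ lifts $f$ to $t\mapsto t(f)$.

### 2.2 Modal Logics for the Finite Case

We introduce the infinitary logic at once. Formulas are well-founded trees given by
$$\varphi::=\top\mid[\gamma]\varphi\mid\inf\Phi\mid\neg\varphi\mid\varphi\ominus q,$$
where $\gamma\in\Gamma$, $q\in\mathbb Q\cap[0,1]$ and $\Phi$ is a set-indexed family of formulas. On a coalgebra $\alpha$, a formula denotes a predicate, for which we use the same symbol. The formula $\top$ denotes $1$, the formula $\neg\varphi$ denotes $1-\varphi$, and $[\gamma]\varphi$ denotes $\tilde F_\gamma\varphi\circ\alpha$. The other operators act pointwise.

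The *size* of a formula is the number of nodes of its tree. Its *modal depth* is an ordinal, which increases by one at each modality and is a supremum at each infimum. We abbreviate $\neg\inf\neg\Phi$ by $\sup\Phi$, and $\top\ominus(1-q)$ by $q$. For rational $r\in[-1,1]$, the *shift* $\varphi\oplus r$ is $\varphi\ominus(-r)$ if $r\le0$, and $\neg(\neg\varphi\ominus r)$ otherwise. It denotes $\varphi+r$ truncated to $[0,1]$.

A formula *distinguishes* two states if it takes different values on them. The following facts are routine and hold for every $\Gamma$.

**Lemma 4.** *A formula of modal depth at most $\xi$ denotes a member of $\mathrm{Ne}(d_\xi)$. If a formula distinguishes $x$ and $y$, then so does one of its subformulas of the form $[\gamma]\psi$.*

The finite formulas make up the logic of [12], except that finite infima are written there with a binary minimum. This changes sizes by a factor of at most two. The theorem of [12] states that, for standard $\Gamma$, the finite formulas induce $d_\alpha$ whenever $\alpha$ closes at $\omega$. Our first result is an effective form of it, in which the formulas depend neither on the coalgebra nor on the functor.

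**Theorem 5.** *Let $k\ge1$, $n\ge2$ and $0<\varepsilon\le1$. There is a finite set $\Phi$ of formulas in $k$ modalities, each of modal depth at most $n$ and of size at most*
$$\exp_{2n-3}(48k/\varepsilon),$$
*such that $d[\Phi]\le d_n\le d[\Phi]+\varepsilon$ for every functor, every standard set of $k$ evaluation maps and every coalgebra.*

The proof approximates predicates from above on a grid, in the manner of Kolmogorov and Tikhomirov [10]. Because the approximation is one-sided, the error does not double from one stage to the next.

### 2.3 Lower Bounds for the Finite Case

Two kinds of elements of $\mathcal NX$ drive the lower bounds, here and in Section 3. The first kind multiplies the number of behaviours. For a family $\mathcal A$ of non-empty subsets of $X$ and a map $w\colon\mathcal A\to[0,1]$, put
$$t_w(f)=\sup_{A\in\mathcal A}\min\{w(A),\inf f[A]\}.$$
The second kind forces a single formula to separate two whole sets. For non-empty $P,Q\subseteq X$ and $0<\delta\le1$, put
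$$t^+(f)=\inf f[P],\qquad t^-(f)=\min\{\inf f[P],\ \sup f[Q]+\delta/2\}.$$

**Lemma 6.** *Let $d$ be a pseudometric on $X$. For $A\subseteq X$, let $f_A=\delta\ominus d(-,A)$, which belongs to $\mathrm{Ne}(d)$.*

1. *For all $f$ we have $|t_w(f)-t_{w'}(f)|\le\|w-w'\|_\infty$. If $A\in\mathcal A$ and every other member of $\mathcal A$ contains a state $z$ with $d(z,A)\ge\delta$, then $t_w(f_A)=\min\{w(A),\delta\}$.*
2. *For all $f$ we have $t^+(f)-t^-(f)=(\inf f[P]-\sup f[Q])\ominus\delta/2$. If $d(z,P)\ge\delta$ for all $z\in Q$, then $t^+(f_P)-t^-(f_P)=\delta/2$.*

Stacking the first construction and finishing with the second shows that Theorem 5 is optimal up to the constant $48$.

**Theorem 7.** *Let $k\ge1$, $n\ge2$ and $0<\varepsilon\le1/48$. Equip $\mathcal N^k$ with one copy of $\gamma_{\mathcal N}$ for each component. There is a finite coalgebra that closes at $n$ and has states $x,y$ with $d_\alpha(x,y)>\varepsilon$, such that every formula distinguishing $x$ and $y$ has size greater than*
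$$\exp_{2n-3}\big(k/(16\varepsilon)\big).$$

The bound applies to formulas of any modal depth, and to any non-zero difference of values.

## 3 Logics and Bounds for the Transfinite Case

Total boundedness is no longer available beyond the finite stages. We replace the approximation of predicates by an exact representation, whose cost is measured by a cardinal from propositional logic.

### 3.1 Foundations for the Transfinite Case

A *positive formula* over a set $I$ is a well-founded tree built from the variables $i\in I$ by conjunctions and disjunctions of arbitrary, possibly empty, families. It defines an *up-set*, that is, an upward closed subset of $\mathcal P(I)$.

**Definition 8.** For an infinite cardinal $\mu$, let $\pi(\mu)$ be the least cardinal $\lambda$ such that every up-set of $\mathcal P(\mu)$ is defined by a positive formula of size at most $\lambda$.

**Proposition 9.** *We have $\mu<\pi(\mu)\le2^\mu$ and $2^{\pi(\mu)}=2^{2^\mu}$. Moreover, some up-set of $\mathcal P(\mu)$ is not defined by any positive formula of size less than $\pi(\mu)$.*

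In particular, GCH gives $\pi(\mu)=2^\mu$. Steprāns [17] showed that the continuum hypothesis can fail while every set of reals is generated from closed sets by Boolean operations of size $\aleph_1$. We need the following negation-free version of his result.

**Proposition 10.** *If ZFC is consistent, then so is ZFC together with $\pi(\aleph_0)=\aleph_1<2^{\aleph_0}$.*

The next definition lets us treat standard and arbitrary evaluation maps together.

**Definition 11 (Types).** A set $\Gamma$ has *type* $(\omega,\aleph_0)$ if it is standard. For a cardinal $\nu\ge2^{\aleph_0}$, it has *type* $(1,\nu)$ if $|\Gamma|\le\nu$. Given a type $(\sigma,\nu)$, we put
$$\mu_0=\nu,\qquad\mu_{\eta+1}=2^{2^{\mu_\eta}},\qquad\mu_\eta=\sup_{\zeta<\eta}\mu_\zeta\quad\text{for limit }\eta.$$

Every set of evaluation maps has a type, even if its members are discontinuous or not monotone. For the standard type we have $\mu_\eta=\beth_{2\eta}$.

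### 3.2 Modal Logics for the Transfinite Case

Let $\mathcal M^\kappa(\Gamma)$ be the logic in which every infimum has fewer than $\kappa$ arguments. For infinite $\lambda$, a formula has size at most $\lambda$ if and only if each of its infima has at most $\lambda$ arguments. Infinite bounds on size are therefore bounds on the cardinality of infima.

**Proposition 12.** *Fix a coalgebra and an infinite cardinal $\mu$. Let $\Phi$ be a set of at most $\mu$ formulas, each of size at most $\mu$. Then every $f\in\mathrm{Ne}(d[\Phi])$ is denoted by a formula of size at most $\pi(\mu)$ that is built from $\Phi$ without further modalities.*

Since the representation is exact, we can apply a modality to it without assuming any continuity. This gives the transfinite Hennessy-Milner theorem.

**Theorem 13.** *Let $F$ be any functor and let $\Gamma$ have type $(\sigma,\nu)$. For every coalgebra and every ordinal $\eta$:*

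1. *$d_{\sigma+\eta}$ is induced by at most $\mu_\eta$ formulas, each of size less than $\mu_\eta$ and of modal depth at most $\sigma+\eta$.*
2. *$d_{\sigma+\eta+1}$ is induced by formulas of size at most $\pi(\mu_\eta)$ and of modal depth at most $\sigma+\eta+1$.*

One may also bound the branching instead of the number of steps. Call $F$ *$\kappa$-accessible* if every element of $FX$ comes from $FZ$ for some $Z\subseteq X$ with $|Z|<\kappa$. In this situation the two-valued argument of [15, 16] carries over. We record it in order to cover both readings of the question in [12].

**Proposition 14.** *If $\kappa$ is uncountable and $F$ is $\kappa$-accessible, then $\mathcal M^\kappa(\Gamma)$ induces $d_\alpha$ for every $\Gamma$ and every coalgebra $\alpha$.*

### 3.3 Lower Bounds for the Transfinite Case

Counting formulas, as in Theorem 7, would only bound $2^\lambda$ from below, where $\lambda$ is the size. To bound $\lambda$ itself, we extract a positive propositional formula from any distinguishing modal formula. Negation is made useless by working with the three truth values $0,\frac12,1$. A related use of a third value connects hazard-free and monotone circuits [9].

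**Theorem 15.** *For every type $(\sigma,\nu)$ there are a functor and a set $\Gamma$ of that type with the following property. For every ordinal $\eta$, some coalgebra closes at $\sigma+\eta+1$ and has states $x,y$ with $d_\alpha(x,y)=\frac12$ that no formula of size less than $\pi(\mu_\eta)$ distinguishes.*

For the standard type the functor is $\mathcal P\times\mathcal N$, with two evaluation maps. Combining the two bounds yields our main result, which is a theorem of ZFC.

**Theorem 16.** *Fix a type $(\sigma,\nu)$, an ordinal $\xi>\sigma$ and an infinite cardinal $\kappa$. The formulas of size less than $\kappa$ induce $d_\alpha$, for all functors, all $\Gamma$ of this type and all coalgebras closing at $\xi$, if and only if*

- *$\kappa>\pi(\mu_\eta)$, in case $\xi=\sigma+\eta+1$;*
- *$\kappa\ge\mu_\eta$, in case $\xi=\sigma+\eta$ for a limit ordinal $\eta$.*

For standard $\Gamma$, countable infima are thus already insufficient at stage $\omega+1$. By Propositions 9 and 10, ZFC does not decide whether formulas of size less than $2^{\aleph_0}$ suffice at that stage.

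**Corollary 17.** *For an uncountable cardinal $\kappa$, the following are equivalent.*

1. *$\kappa=\beth_\kappa$.*
2. *For every functor and every $\Gamma$ with $|\Gamma|<\kappa$, the logic $\mathcal M^\kappa(\Gamma)$ induces $d_\alpha$ on every coalgebra that closes at $\kappa$.*
3. *Statement 2 holds for standard $\Gamma$.*

For a particular functor the optimal size may be smaller. For metric transition systems it grows by one exponential per stage, and it has a closed form in ZFC.

**Proposition 18.** *On metric transition systems closing at $\omega+\eta+1$, the formulas of size at most $\beth_\eta$ induce $d_\alpha$. In one such system, two states at distance $1$ are not distinguished by any formula of size less than $\beth_\eta$.*

One might hope that countable infima suffice if a single countable stage works for *all* coalgebras of the functor. This fails as well.

**Proposition 19.** *Let $FX=\{0,1\}\times X\times\mathcal PX$, with the three standard evaluation maps that send $(b,r,R)$ to $b$, to $r$ and to $\frac12\sup R$. Every coalgebra closes at $\omega^2$. However, there is a coalgebra on which, for every $\lambda<\beth_\omega$, the formulas of size at most $\lambda$ fail to induce $d_\alpha$.*

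## 4 Conclusion

The finite and the transfinite case follow the same pattern: in the worst case, each step of the iteration costs two exponentials. One comes from passing from states to predicates, and the other from passing from predicates to functionals on them.

Some points remain open. In the finite case the height of the tower is exact, but its top entry is determined only up to a constant factor. In the transfinite case the bound is exact, but we have proved the independence of $\pi(\mu)=2^\mu$ only for $\mu=\aleph_0$. Finally, one can ask for the optimal size when all coalgebras of a functor close at a given stage. Theorem 13 gives an upper bound for this problem and Proposition 19 a lower bound, but we do not know the exact answer.

## References

1. P. Baldan, F. Bonchi, H. Kerstan, B. König. Coalgebraic behavioral metrics. *Log. Methods Comput. Sci.* 14(3), 2018.
2. J. Barwise, L. Moss. *Vicious Circles*. CSLI Publications, 1996.
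3. H. Beohar, S. Gurke, B. König, K. Messing, J. Forster, L. Schröder, P. Wild. Expressive quantale-valued logics for coalgebras: an adjunction-based approach. *STACS 2024*. arXiv:2310.05711.
4. F. van Breugel, J. Worrell. A behavioural pseudometric for probabilistic transition systems. *Theor. Comput. Sci.* 331, 2005.
5. J. Desharnais, V. Gupta, R. Jagadeesan, P. Panangaden. Metrics for labelled Markov processes. *Theor. Comput. Sci.* 318, 2004.
6. J. Forster, S. Goncharov, D. Hofmann, P. Nora, L. Schröder, P. Wild. Quantitative Hennessy-Milner theorems via notions of density. *CSL 2023*. arXiv:2207.09187.
7. J. Forster, L. Schröder, P. Wild, B. König, P. Nora. Computing distinguishing formulae for threshold-based behavioural distances. arXiv:2602.12084, 2026.
8. F. Guthmann, P. Nora, J. Rot, L. Schröder, P. Wild. Expressive logics for heterogeneous quantitative conformances. arXiv:2611.36239, 2026.
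9. C. Ikenmeyer, B. Komarath, C. Lenzen, V. Lysikov, A. Mokhov, K. Sreenivasaiah. On the complexity of hazard-free circuits. *J. ACM* 66(4), 2019.
10. A. N. Kolmogorov, V. M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14(2), 1959.
11. Y. Komorida, S. Katsumata, C. Kupke, J. Rot, I. Hasuo. Expressivity of quantitative modal logics: categorical foundations via codensity and approximation. *LICS 2021*. arXiv:2105.10164.
12. B. König, C. Mika-Michalski. (Metric) bisimulation games and real-valued modal logics for coalgebras. *CONCUR 2018*. arXiv:1705.10165.
13. K. Kunen. *Set Theory: An Introduction to Independence Proofs*. North-Holland, 1980.
14. D. A. Martin, R. M. Solovay. Internal Cohen extensions. *Ann. Math. Logic* 2, 1970.
15. D. Pattinson. Expressive logics for coalgebras via terminal sequence induction. *Notre Dame J. Formal Logic* 45, 2004.
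16. L. Schröder. Expressivity of coalgebraic modal logic: the limits and beyond. *Theor. Comput. Sci.* 390, 2008.
17. J. Steprāns. Cardinal arithmetic and $\aleph_1$-Borel sets. *Proc. Amer. Math. Soc.* 84, 121–126, 1982.
18. J. Väänänen. *Models and Games*. Cambridge University Press, 2011.
19. P. Wild, L. Schröder. Characteristic logics for behavioural hemimetrics via fuzzy lax extensions. *Log. Methods Comput. Sci.* 18(2), 2022.
20. P. Wild, L. Schröder, D. Pattinson, B. König. A van Benthem theorem for fuzzy modal logic. *LICS 2018*.

## A Proofs

### A.1 Logics and Bounds for the Finite Case

#### A.1.1 Modal Logics for the Finite Case

**Proof of Lemma 4.** The set $\mathrm{Ne}(d)$ contains $1$ and is closed under infima, negation and truncated subtraction. If $f\in\mathrm{Ne}(d_\xi)$, then $\tilde F_\gamma f\circ\alpha\in\mathrm{Ne}(d_{\xi+1})$ by definition. The first claim follows by structural induction. So does the second, since all operators other than the modalities act pointwise. ∎

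**Proof of Theorem 5.** Put $r=\lceil5/\varepsilon\rceil$, so that $5\le r\le6/\varepsilon$. Put
$$r_n=2^{n-1}r,\qquad\varepsilon_1=1/r,\qquad\varepsilon_{n+1}=\varepsilon_n+2/r_n.$$
Then $\varepsilon_n\le5/r\le\varepsilon$. We construct finite sets $\Phi_n$ of formulas of modal depth at most $n$ with $d_n\le d[\Phi_n]+\varepsilon_n$. The inequality $d[\Phi_n]\le d_n$ is Lemma 4.

By non-expansiveness, $f\le g\le f+c$ implies $\tilde F_\gamma f\le\tilde F_\gamma g\le\tilde F_\gamma f+c$, and hence
$$|\tilde F_\gamma f(t)-\tilde F_\gamma f(t')|\le|\tilde F_\gamma g(t)-\tilde F_\gamma g(t')|+c\qquad(t,t'\in FX).\tag{1}$$

*First stage.* Let $\Phi_1=\{[\gamma](j/r)\mid\gamma\in\Gamma,\ 0\le j\le r\}$. The members of $\mathrm{Ne}(d_0)$ are the constants, so (1) gives $d_1\le d[\Phi_1]+1/r$.

*Next stage.* Given $\Phi_n$, let $\delta=1/r_n$. The *cell* of a state $x$ is the map $\Phi_n\to\{0,\delta,\dots,1-\delta\}$ that sends $\varphi$ to the largest of these values not exceeding $\varphi(x)$. For $n\ge2$, let $C_n$ be the set of all maps $\Phi_n\to\{0,\delta,\dots,1-\delta\}$. For $n=1$, take only those maps that are non-decreasing in $j$ for each $\gamma$. Non-expansive evaluation maps are monotone, so in both cases $C_n$ contains every cell.

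For $c\in C_n$ and $v\in\{0,\delta,\dots,1\}$, let $\chi_{c,v}$ be the infimum of the constant $v$ and the formulas
$$\varphi\oplus(v-c(\varphi)),\qquad\neg\varphi\oplus(v+c(\varphi)+\delta-1)\qquad(\varphi\in\Phi_n).$$
Its value at $x$ is $v\ominus D_c(x)$, where $D_c(x)$ is the maximum, over $\varphi\in\Phi_n$, of the distance from $\varphi(x)$ to the interval $[c(\varphi),c(\varphi)+\delta]$. For $u\colon C_n\to\{0,\delta,\dots,1\}$, put $\psi_u=\sup_{c\in C_n}\chi_{c,u(c)}$. Let $\Phi_{n+1}$ consist of all formulas $[\gamma]\psi_u$.

Given $f\in\mathrm{Ne}(d_n)$, let $u(c)$ be the least value in $\{0,\delta,\dots,1\}$ that bounds $f$ on the states with cell $c$. Then $f\le\psi_u$. If $u(c)>0$, there is a state $z$ with cell $c$ and $f(z)>u(c)-\delta$. For every $x$ we get
$$D_c(x)\ge d[\Phi_n](x,z)-\delta\ge f(z)-f(x)-\varepsilon_n-\delta\ge u(c)-f(x)-\varepsilon_{n+1}.$$
Hence $\psi_u\le f+\varepsilon_{n+1}$. By (1), $d_{n+1}\le d[\Phi_{n+1}]+\varepsilon_{n+1}$.

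*Sizes.* Let $m_n=|\Phi_n|$ and $N_n=|C_n|$, and let $s_n$ be the largest size in $\Phi_n$. We have $m_1=k(r+1)$, $s_1=3$ and $N_1=\binom{2r}{r+1}^k\le4^{kr}$. Furthermore,
$$m_{n+1}\le k(r_n+1)^{N_n},\qquad N_{n+1}=(2r_n)^{m_{n+1}},$$
$$s_{n+1}\le3+N_n\big(4+m_n(2s_n+7)\big)\le16N_nm_ns_n.$$
Put $b_1=4^{kr}$ and $b_{n+1}=(2b_n)^{b_n^{b_n+1}}$. By induction, $b_n$ bounds each of $16$, $k$, $r_n+1$, $m_n$, $N_n$ and $s_n$, and so $s_{n+1}\le b_n^4$.

For $b\ge16$ we have $4b^{b+1}\log_2(2b)\le b^{b+3}\le2^{b^4}$. Thus $b_{n+1}^4\le\exp_2(b_n^4)$. Since $b_1^4=\exp_1(8kr)$, we obtain
$$s_n\le b_{n-1}^4\le\exp_{2n-3}(8kr)\le\exp_{2n-3}(48k/\varepsilon).\qquad∎$$

#### A.1.2 Lower Bounds for the Finite Case

**Proof of Lemma 6.** The inequality in item 1 holds because suprema and minima are non-expansive. The predicate $f_A$ equals $\delta$ on $A$ and has a zero in every other member of $\mathcal A$, which gives the value of $t_w(f_A)$. For item 2, use $a-\min\{a,b\}=a\ominus b$, and note that $f_P$ equals $\delta$ on $P$ and $0$ on $Q$. ∎

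**Proof of Theorem 7.** Put $r=\lfloor1/(3\varepsilon)\rfloor$ and $\delta=1/r$. Then $r\ge16$, $r\ge1/(4\varepsilon)$ and $\delta/2>\varepsilon$.

*The coalgebra.* The state space consists of disjoint layers $L_0,\dots,L_n$.

- $L_0$ has one state $o$, all of whose components are the constant functional $0$.
- $L_1$ has one state for each tuple $(u_1,\dots,u_k)$ of continuous maps $[0,1]\to[0,1]$ that vanish at $0$ and have slope $0$ or $1$ on each interval $[i\delta,(i+1)\delta]$. Its $j$-th component is $f\mapsto u_j(f(o))$. Thus $|L_1|=2^{kr}$.
- For $1\le i<n$, split $L_i$ into pairs. Let $\mathcal A_{i+1}$ be the family of subsets of $L_i$ that contain exactly one state of each pair. If $i+1<n$, then $L_{i+1}$ has one state for each $w\colon\mathcal A_{i+1}\to\{0,1\}$, with all components equal to $t_w$.
- $L_n=\{x,y\}$. All components of $x$ are $t^+$ and all components of $y$ are $t^-$. Here $P\in\mathcal A_n$ will be chosen below, and $Q=L_{n-1}\setminus P$.

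Constant predicates show that distinct states of $L_1$ have $d_1$-distance at least $\delta$. By Lemma 6(1) and induction, distinct states of $L_i$ have $d_i$-distance at least $\delta$ for $1\le i<n$. Lemma 6(2) then gives $d_n(x,y)\ge\delta/2>\varepsilon$.

*Closure.* We show that $d_i=d_\alpha$ on $Y_i=L_0\cup\dots\cup L_i$. This is trivial for $i=0$. Assume it for $i$ and let $f\in\mathrm{Ne}(d_\alpha)$. The predicate $\sup_{z\in Y_i}\big(f(z)\ominus d_i(z,-)\big)$ belongs to $\mathrm{Ne}(d_i)$ and agrees with $f$ on $Y_i$. The functionals of states in $Y_{i+1}$ only read values on $Y_i$, so $d_{i+1}=d_\alpha$ on $Y_{i+1}$. Hence the coalgebra closes at $n$.

*The choice of $P$.* Put $E_i=\exp_{2i-1}(kr/4)$. Then $|L_1|=E_1^4$, and inductively
$$|L_{i+1}|=\exp_2(|L_i|/2)\ge\exp_2(E_i+2)=E_{i+1}^4\qquad(i+1<n).$$
Let $E=E_{n-1}$ and $s=\lfloor E\rfloor$. Note that $E\ge2^{kr/4}\ge kr\ge16$.

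Suppose that for every $P\in\mathcal A_n$ some formula of size at most $s$ distinguishes $x$ and $y$. By Lemmas 4 and 6(2), it has a subformula $\psi_P$ with
$$\inf\psi_P[P]-\sup\psi_P[Q]>\delta/2.$$
Round every constant in $\psi_P$ down to a multiple of $1/(4rs)$. All operators are non-expansive, so the values change by at most $\delta/4$. The rounded formula is therefore still strictly larger on $P$ than on $Q$. The values of a fixed formula on $L_{n-1}$ do not depend on the choice of $P$, and $|P|=|L_{n-1}|/2$. So the rounded formula determines $P$.

In prefix notation, padded with blanks, a rounded formula is a word of length $s$. The alphabet consists of $\top$, $\neg$, a blank, $k$ modalities, $s$ arities of $\inf$ and $4rs+1$ subtractions. It has at most $10krs\le E^3$ letters. Consequently
$$2^{E^4/2}\le|\mathcal A_n|\le E^{3E}\le2^{3E^2},$$
which is false for $E\ge16$. For some $P$, every distinguishing formula therefore has size greater than $E$, and $E\ge\exp_{2n-3}(k/(16\varepsilon))$. ∎

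### A.2 Logics and Bounds for the Transfinite Case

#### A.2.1 Foundations for the Transfinite Case

An infinite set of cardinality $\mu$ has $2^\mu$ pairwise incomparable non-empty subsets. To see this, split it into pairs and choose one element from each pair in all possible ways.

**Proof of Proposition 9.** An up-set $U$ is defined by $\bigvee_{S\in U}\bigwedge_{i\in S}i$, so $\pi(\mu)\le2^\mu$. Different subfamilies of an antichain generate different up-sets, so there are $2^{2^\mu}$ up-sets. For $\lambda\ge\mu$ there are, up to isomorphism, at most $2^\lambda$ positive formulas of size at most $\lambda$. This gives $\pi(\mu)>\mu$ and $2^{\pi(\mu)}=2^{2^\mu}$.

For each cardinal $\lambda<\pi(\mu)$, choose an up-set $U_\lambda$ that has no positive formula of size at most $\lambda$. Choose pairwise incomparable sets $S_\lambda\subseteq\mu$, and consider the up-set
$$U=\{(S,T)\mid S_\lambda\subseteq S\text{ and }T\in U_\lambda\text{ for some }\lambda\}$$
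of $\mathcal P(\mu)\times\mathcal P(\mu)\cong\mathcal P(\mu)$. Take a formula for $U$, and replace the variables of the first component by their truth values in $S_\lambda$. The result defines $U_\lambda$ and is no larger. So every formula for $U$ has size at least $\pi(\mu)$. ∎

**Proof of Proposition 10.** We first prove a separation property under Martin's axiom MA, by a variant of almost disjoint coding [14].

*Claim (MA). Let $A,B\subseteq\mathcal P(\omega)$ have cardinality less than $2^{\aleph_0}$, and suppose that $S\not\subseteq T$ for all $S\in A$ and $T\in B$. Then some countable positive formula is true on $A$ and false on $B$.*

A condition is a pair $(a,c)$ of finite sets $a\subseteq\omega\times A$ and $c\subseteq\omega\times[\omega]^{<\omega}$ such that $(n,S)\in a$ and $(n,u)\in c$ imply $S\cap u\ne\emptyset$. Conditions are extended by enlarging both components. Conditions with the same $c$ are compatible, so the countable chain condition (ccc) holds. The following sets are dense.

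- For $S\in A$, the conditions with $(n,S)\in a$ for some $n$. Indeed, we can use a fresh $n$.
- For $n\in\omega$ and $T\in B$, the conditions with some $(n,u)\in c$ such that $u\cap T=\emptyset$. Indeed, we can form $u$ by picking an element of $S\setminus T$ for each $(n,S)\in a$.

MA provides a filter that meets all these sets. If $C$ is the union of its second components, then $\bigvee_n\bigwedge_{(n,u)\in C}\bigvee_{i\in u}i$ proves the claim.

We now use two standard facts [13, Chapter VIII]. Finite support iterations of ccc forcings are ccc. If $\kappa$ is regular and uncountable with $2^{<\kappa}=\kappa$, then some ccc forcing forces MA and $2^{\aleph_0}=\kappa$.

Start from a model of GCH, so that every set forcing extension has arbitrarily large such $\kappa$. Take a finite support iteration $(\mathbb P_\zeta)_{\zeta\le\omega_1}$ of ccc forcings in which each step forces MA and strictly increases the continuum. Let $G$ be generic, let $G_\zeta=G\cap\mathbb P_\zeta$, and let $W_\zeta$ be the extension by $G_\zeta$. Cardinals are preserved, and $2^{\aleph_0}>\aleph_1$ holds in $W_{\omega_1}$.

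Let $U\in W_{\omega_1}$ be an up-set of $\mathcal P(\omega)$, with name $\dot U$. For $\zeta<\omega_1$, let $A_\zeta$ consist of the values of those nice $\mathbb P_\zeta$-names $\dot S$ for subsets of $\omega$ for which some $p\in G_\zeta$ forces $\dot S\in\dot U$ in $\mathbb P_{\omega_1}$. Then $A_\zeta\in W_\zeta$ and $A_\zeta\subseteq U$. A nice name involves only countably many conditions, each with finite support. So every $S\in U$ belongs to $A_\zeta$ for all sufficiently large $\zeta$. Define $B_\zeta$ in the same way from the complement of $U$.

The claim applies to $A_\zeta,B_\zeta$ in $W_{\zeta+1}$ and yields a formula $\theta_\zeta$, whose truth values are absolute. Then
$$\bigvee_{\rho<\omega_1}\ \bigwedge_{\rho\le\zeta<\omega_1}\theta_\zeta$$
defines $U$ and has size $\aleph_1$. Together with Proposition 9, this shows $\pi(\aleph_0)=\aleph_1$. ∎

#### A.2.2 Modal Logics for the Transfinite Case

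**Proof of Proposition 12.** Let $G$ consist of the rational constants and of all shifts of formulas in $\Phi\cup\neg\Phi$. Then $|G|\le\mu$. In this proof, $p$ and $q$ range over $\mathbb Q\cap[0,1]$. We first show:
$$\text{if }f(a)>q\text{ and }f(b)<p,\text{ then some }g\in G\text{ has }g(a)\ge q\text{ and }g(b)\le p.\tag{2}$$
If $q\le p$, take the constant $q$. Otherwise $d[\Phi](a,b)>q-p>0$, so some $h\in\Phi\cup\neg\Phi$ satisfies $h(a)-h(b)>q-p$. Take $g=h\oplus r$ for a rational $r$ with $q-h(a)<r<p-h(b)$.

Now fix $q$ and $p$. Let $U\subseteq\mathcal P(G)$ be the up-set generated by the sets
$$S_a=\{g\in G\mid g(a)\ge q\}\qquad\text{for }f(a)>q.$$
By (2), the set $T_b=\{g\in G\mid g(b)>p\}$ lies outside $U$ whenever $f(b)<p$. Choose a positive formula $\theta$ of size at most $\pi(\mu)$ that defines $U$. Reading conjunctions as infima and disjunctions as suprema turns $\theta$ into a modal formula $\psi_{q,p}$ of size at most $\pi(\mu)$.

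By structural induction, a subformula of $\theta$ that is true at $S_a$ translates to a formula with value at least $q$ at $a$. Likewise, a subformula that is false at $T_b$ translates to a formula with value at most $p$ at $b$. Thus $\psi_{q,p}\ge q$ wherever $f>q$, and $\psi_{q,p}\le p$ wherever $f<p$.

The formula $\psi=\sup_q\inf_p\psi_{q,p}$ has size at most $\pi(\mu)$. It satisfies $\psi(x)\ge q$ for every $q<f(x)$, and $\psi(x)\le p$ for every $p>f(x)$. Hence $\psi=f$. ∎

**Proof of Theorem 13.** We proceed by induction on $\eta$.

Consider item 1 for $\eta=0$. For the standard type, the countably many finite formulas induce $d_\omega$, by Theorem 5 and Lemma 4. For type $(1,\nu)$, every member of $\mathrm{Ne}(d_0)$ is a real constant, and hence a countable infimum of rational constants. Applying the modalities to these infima gives at most $\nu$ countable formulas that induce $d_1$.

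Assume item 1 for $\eta$, witnessed by a set $\Phi$. By Proposition 12, each $f\in\mathrm{Ne}(d_{\sigma+\eta})$ is denoted by a formula $\psi_f$ of size at most $\pi(\mu_\eta)$ and of modal depth at most $\sigma+\eta$. The formulas $[\gamma]\psi_f$ induce $d_{\sigma+\eta+1}$ by definition. This proves item 2 for $\eta$.

Each such $f$ factors through the map $X\to[0,1]^\Phi$, whose codomain has at most $2^{\mu_\eta}$ elements. Since $|\Gamma|\le\mu_\eta$, there are at most $2^{2^{\mu_\eta}}=\mu_{\eta+1}$ formulas $[\gamma]\psi_f$. As $\pi(\mu_\eta)<\mu_{\eta+1}$, item 1 holds for $\eta+1$.

For limit $\eta$, take the union of the sets obtained at the earlier stages. It induces $d_{\sigma+\eta}$ and has at most $|\eta|\cdot\mu_\eta=\mu_\eta$ members. ∎

**Proof of Proposition 14.** Let $d$ be the pseudometric induced by $\mathcal M^\kappa(\Gamma)$. Lemma 4 gives $d\le d_\alpha$. Let $f\in\mathrm{Ne}(d)$ and $x,y\in X$. Choose $Z\subseteq X$ with $|Z|<\kappa$ such that both $\alpha(x)$ and $\alpha(y)$ come from $FZ$.

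The proof of (2) uses no cardinality bound. For $a,b\in Z$ and rationals $q<f(a)$, $p>f(b)$ in $[0,1]$, it provides a formula $g_{a,q,b,p}\in\mathcal M^\kappa(\Gamma)$. Then
$$\psi=\sup_{(a,q)}\ \inf_{(b,p)}\ g_{a,q,b,p}$$
belongs to $\mathcal M^\kappa(\Gamma)$ and agrees with $f$ on $Z$. Hence $[\gamma]\psi$ agrees with $\tilde F_\gamma f\circ\alpha$ at $x$ and $y$. This shows $\tilde F_\gamma f\circ\alpha\in\mathrm{Ne}(d)$, and induction gives $d_\xi\le d$ for all $\xi$. ∎

#### A.2.3 Lower Bounds for the Transfinite Case

**Proof of Theorem 15.** Let $J=\emptyset$ if $\sigma=\omega$, and $J=\nu$ if $\sigma=1$. Put
$$FX=\mathcal PX\times\mathcal NX\times[0,1]^J.$$
Let $\Gamma$ consist of the supremum $\gamma_{\mathcal P}$ on the first component, $\gamma_{\mathcal N}$ on the second, and the projections $\gamma_j$, $j\in J$, on the third. This set has the required type. Write $\xi=\sigma+\eta$.

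*The coalgebra.* For $\zeta\le\xi$ we define index sets $I_\zeta$ and layers
$$L_\zeta=\{\zeta\}\times\{0,1\}^{I_\zeta}\quad(\zeta<\xi),\qquad L_\xi=\{\xi\}\times\{0,\tfrac12,1\}^{I_\xi}$$
by recursion.

- If $\zeta<\sigma$, then $I_\zeta=\emptyset$.
- If $\zeta=\sigma=1$, then $I_\zeta=J$.
- If $\zeta=\rho+1>\sigma$, then $I_\zeta$ is a family of $2^{|L_\rho|}$ pairwise incomparable non-empty subsets of $L_\rho$.
- If $\zeta$ is a limit ordinal, then $I_\zeta$ consists of all singletons of states in lower layers.

By induction, $|I_{\sigma+\rho}|=\mu_\rho$ for all $\rho\le\eta$. We add a last layer $L_{\xi+1}=\{x,y\}$.

The first component of every state is the union of all lower layers. A state $(\zeta,w)$ has second component $t_w$ and third component $0$. The only exception is the case $\zeta=\sigma=1$, where these components are $0$ and $w$.

By Proposition 9, there is an up-set $U\subseteq\mathcal P(I_\xi)$ that has no positive formula of size less than $\pi(\mu_\eta)$. In particular, $U$ and its complement are non-empty. For $S\subseteq I_\xi$ we consider two states of $L_\xi$:

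- $a_S$ has the value $1$ on $S$ and $\frac12$ elsewhere;
- $b_S$ has the value $\frac12$ on $S$ and $0$ elsewhere.

Put $P=\{a_S\mid S\in U\}$, $Q=\{b_T\mid T\notin U\}$ and $\delta=1$. The second components of $x$ and $y$ are $t^+$ and $t^-$, and their third components are $0$.

*Distances between layers.* Define $h_0=\top$, $h_{\zeta+1}=[\gamma_{\mathcal P}]h_\zeta$, and $h_\zeta=\inf_{\rho<\zeta}h_\rho$ for limit $\zeta$. For $\zeta\le\xi+1$, the formula $h_\zeta$ has modal depth $\zeta$ and denotes the indicator of the layers with index at least $\zeta$. By Lemma 4, a state of $L_\zeta$ with $\zeta\le\xi$ has $d_{\zeta+1}$-distance $1$ from every state outside $L_\zeta$.

*Distances within a layer.* We show by induction on $\zeta\le\xi$ that
$$d_\zeta\big((\zeta,w),(\zeta,w')\big)=d_\alpha\big((\zeta,w),(\zeta,w')\big)=\|w-w'\|_\infty.\tag{3}$$
This is immediate if $\zeta<\sigma$ or $\zeta=\sigma=1$. In the remaining cases the first and third components of the two states agree, so Lemma 6(1) gives $d_\alpha\le\|w-w'\|_\infty$. It remains to show $d_\zeta\ge|w(A)-w'(A)|$ for each $A\in I_\zeta$.

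- Let $\zeta=\rho+1$. Distinct states of $L_\rho$ have $d_\rho$-distance $1$, and $I_\zeta$ is an antichain. So Lemma 6(1) applies with $d=d_\rho$.
- Let $\zeta$ be a limit ordinal, and $A=\{z\}$ with $z\in L_\rho$. The state $z$ has $d_{\rho+1}$-distance $1$ from all other states. So Lemma 6(1) applies with $d=d_{\rho+1}$, and $\rho+2<\zeta$.

This proves (3). If $S\in U$ and $T\notin U$, then $S\not\subseteq T$, and (3) gives $d_\xi(a_S,b_T)=1$. By Lemma 6(2), $d_{\xi+1}(x,y)\ge\frac12$. The same lemma gives $0\le t^+(f)-t^-(f)\le\frac12$ for every $f$, so $d_\alpha(x,y)=\frac12$. We have now covered all pairs of states, and the coalgebra closes at $\xi+1$.

*Extracting a positive formula.* Suppose that a formula of size less than $\pi(\mu_\eta)$ distinguishes $x$ and $y$. Its size is at most $\lambda$ for some $\lambda$ with $\mu_\eta\le\lambda<\pi(\mu_\eta)$.

Call a predicate $g$ on $L_\xi$ *simple* if, for all reals $p,q$ with $q-p>\frac12$, there is a positive formula $\theta$ over $I_\xi$ of size at most $\lambda$ such that, for all $S\subseteq I_\xi$,
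$$g(a_S)\ge q\ \Rightarrow\ S\models\theta,\qquad g(b_S)\le p\ \Rightarrow\ S\not\models\theta.$$
If one of the two premises is never satisfied, a constant $\theta$ works. In particular, constant predicates are simple, and we need only consider $0\le p<\frac12<q\le1$. We make four observations.

(a) A truncated shift of a simple predicate by $r$ is simple. Use the formula for the thresholds $p-r$ and $q-r$.

(b) An infimum of at most $\lambda$ simple predicates is simple. Choose $p'>p$ with $q-p'>\frac12$, and take the conjunction of their formulas for $p'$ and $q$. Dually, a supremum of at most $\lambda$ simple predicates is simple.

(c) For constants $c_i\in[0,1]$, the predicate $g(\xi,w)=\sup_{i\in I_\xi}\min\{w(i),c_i\}$ is simple. Let $\theta$ be the disjunction of all $i$ with $c_i>\frac12$. If $g(a_S)\ge q>\frac12$, then $S$ contains such an $i$. If $S$ contains such an $i$, then $g(b_S)\ge\frac12>p$.

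(d) For $g$ as in (c), the predicate $1-g$ is simple. Indeed, $g$ is monotone in $w$, so $1-g(a_S)\le1-g(b_T)$ for all $S,T$. Hence one of the two premises is never satisfied.

On $L_\xi$, every formula $[\gamma]\chi$ denotes a constant or a predicate as in (c). Structural induction, using (a)–(d), now shows that both $\psi$ and $\neg\psi$ are simple on $L_\xi$ for every formula $\psi$ of size at most $\lambda$.

The states $x$ and $y$ differ only in their second component. By Lemmas 4 and 6(2), the distinguishing formula has a subformula $\psi$ with $\inf\psi[P]-\sup\psi[Q]>\frac12$. Apply the simplicity of $\psi$ with $q=\inf\psi[P]$ and $p=\sup\psi[Q]$. The resulting positive formula defines $U$ and has size at most $\lambda$. This contradicts the choice of $U$. ∎

**Proof of Theorem 16.** Sufficiency follows from Theorem 13 and Lemma 4. Necessity in the successor case is Theorem 15. If $\eta$ is a limit ordinal and $\kappa<\mu_\eta$, choose $\zeta<\eta$ with $\kappa\le\mu_\zeta$. The coalgebra given by Theorem 15 for $\zeta$ closes at $\sigma+\zeta+1$, and hence at $\sigma+\eta$. It is a counterexample, because $\kappa<\pi(\mu_\zeta)$. ∎

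**Proof of Corollary 17.** Assume statement 1 and let $|\Gamma|<\kappa$. Then $\Gamma$ has type $(1,\beth_\rho)$ for some $\rho$ with $0<\rho<\kappa$. For this type $\mu_\eta=\beth_{\rho+2\eta}$, so $\mu_\kappa=\beth_\kappa=\kappa$. Formulas of size less than $\kappa$ belong to $\mathcal M^\kappa(\Gamma)$, so Theorem 16 gives statement 2. Statement 3 is a special case of statement 2.

Assume statement 3. All formulas of $\mathcal M^\kappa(\Gamma)$ have size less than $\kappa^+$. Theorem 16 for the standard type and $\eta=\kappa$ therefore gives $\kappa^+\ge\beth_\kappa$. Since $\beth_\kappa$ is a limit cardinal and at least $\kappa$, it equals $\kappa$. ∎

**Proof of Proposition 18.** *Upper bound.* We show by induction that $d=d_{\omega+\eta}$ is induced by a set $\Phi$ of at most $\beth_\eta$ formulas, each of size at most $\beth_\eta$. The base and limit cases are as in Theorem 13.

Given $\Phi$ and a state $z$, let $\psi_z$ be the infimum of all $h\oplus r$ with $h\in\Phi\cup\neg\Phi$ and rational $r\in[1-h(z),1]$. It has size at most $\beth_\eta$ and denotes $1-d(z,-)$. So $[\gamma_2]\psi_z$ has the value $1-d(z,S_x)$ at $x$. Since
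$$d^H(S_x,S_y)=\sup_z|d(z,S_x)-d(z,S_y)|,$$
these formulas together with $[\gamma_1]\top$ induce $d_{\omega+\eta+1}$. The formula $\psi_z$ depends only on the values of $\Phi$ at $z$, so there are at most $\beth_{\eta+1}$ of them. This completes the induction and proves the first claim.

*Lower bound.* Let $\xi=\omega+\eta$. We take the level $V_{\xi+2}$ of the cumulative hierarchy as state space, with $\alpha(a)=(0,a)$.

A set of rank $\rho$ has $d_{\rho+1}$-distance $1$ from every other state. Indeed, by induction each of its elements has $d_\rho$-distance $1$ from every other state, so any element of the symmetric difference witnesses Hausdorff distance $1$.

Next, distinct elements of $V_{\zeta+1}$ have $d_\zeta$-distance $1$ for all $\zeta\le\xi+1$. This is trivial for $\zeta=0$, and follows from the Hausdorff formula at successors. At a limit $\zeta$, apply the previous paragraph to an element of the symmetric difference, whose rank is below $\zeta$. Thus the system closes at $\xi+1$, and distinct states have distance $1$.

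Let $x=V_{\xi+1}$ and $y=x\setminus\{V_\xi\}$. A formula that distinguishes them has a subformula $[\gamma_2]\psi$ that does so. Then $\psi$ distinguishes $V_\xi$ from $V_\xi\setminus\{e\}$ for each $e\in V_\xi$, and by Lemma 4 so does a subformula $[\gamma_2]\chi_e$ of $\psi$. Hence $e$ is the unique maximum point of $\chi_e$ on $V_\xi$. The formulas $\chi_e$ are therefore pairwise distinct, and $\psi$ has size at least $|V_\xi|=\beth_\eta$. ∎

**Proof of Proposition 19.** Write $\alpha(x)=(b(x),n(x),S(x))$. Then
$$d_{\xi+1}(x,y)=\max\big\{|b(x)-b(y)|,\ d_\xi(n(x),n(y)),\ \tfrac12d_\xi^H(S(x),S(y))\big\}.$$
For a pseudometric $d$, put
$$K(d)(x,y)=\sup_{j<\omega}\max\big\{|b(n^jx)-b(n^jy)|,\ \tfrac12d^H(S(n^jx),S(n^jy))\big\}.$$
Unfolding the recursion gives $K(d_\xi)\le d_{\xi+\omega}$. Induction on $\xi$ gives $d_\xi\le K(d_\alpha)$, and hence $d_\alpha\le K(d_\alpha)$. So $d_\alpha\le d_\xi+c$ implies
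$$d_\alpha\le K(d_\xi)+c/2\le d_{\xi+\omega}+c/2.$$
It follows that $d_\alpha\le d_{\omega\cdot m}+2^{-m}$ for all $m<\omega$. Every coalgebra therefore closes at $\omega^2$.

Let $Y_0$ be the set of bit streams, with head $b$, tail $n$ and $S=\emptyset$. Let $Y_{m+1}$ contain one new state $x$ for each subset of $Y_m$, with that subset as $S(x)$, with $b(x)=0$ and with $n(x)=x$. The $\beth_{m+1}$ states of $Y_m$ have pairwise distance at least $2^{-m}$. We take the union of all $Y_m$ as our coalgebra.

For infinite $\lambda<\beth_\omega$ there are, up to isomorphism, at most $2^\lambda$ formulas of size at most $\lambda$. They separate at most $2^{2^\lambda}$ classes of states, and this is less than $|Y_m|$ for large $m$. So two states at positive distance agree on all of them. ∎
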